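\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\begin{document}

\title{Linear Projections, Set-Theoretic Complete Intersections\\ and Curves of Genus at Most One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We work in characteristic zero. We prove that a finite linear projection of a set-theoretic complete intersection curve is again a set-theoretic complete intersection, once the ambient projective space is enlarged. As a consequence, every connected curve of geometric genus at most one, and in particular every projective monomial curve, is the zero set of $N-1$ forms in some $\PP^N$. For smooth nondegenerate rational and elliptic curves of degree at most $n+c$ in $\PP^n$, with $n$ large in terms of $c$, no enlargement is needed. The proofs rest on the equations of the two-dimensional rational normal scrolls.
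\end{abstract}

\section*{Introduction}

The following notions are the subject of this paper.

\medskip

\noindent{\bf Definition.} A {\em curve} is a reduced closed subscheme $Y\subseteq\PP^n$ of pure dimension one. Its {\em arithmetic rank} $\ara(Y)$ is the least number of forms whose common zero set is $Y$, and $Y$ is a {\em set-theoretic complete intersection} if $\ara(Y)=n-1$. We call $Y$ a {\em stable set-theoretic complete intersection} if it is a set-theoretic complete intersection in some $\PP^N$ which contains $\PP^n$ as a linear subspace.

\medskip

A curve with either property is connected \cite{Ha1}. It is a classical question whether every connected curve is a set-theoretic complete intersection, see \cite{Ly}. By Eisenbud and Evans \cite{EE}, $n$ forms always suffice. In dimension $\geq 2$, B\u adescu and Valla \cite{BV} obtained obstructions from the fundamental group and the Picard group. These depend only on $(Y,\OO_Y(1))$, so they obstruct the stable property as well. They give nothing for curves.

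In positive characteristic monomial curves are set-theoretic complete intersections, by Hartshorne \cite{Ha2} and Moh \cite{Mo}; the proofs use the Frobenius map. In characteristic zero there are positive results for special classes, such as the rational normal curves (Verdi \cite{Ve1}, Robbiano and Valla \cite{RV1}), the arithmetically Cohen-Macaulay monomial curves in $\PP^3$ \cite{RV2}, and certain extensions of monomial curves (\c Sahin \cite{Sa}). For projections of the rational normal curves there are also several negative results, which exclude equations of a given shape, with given singularities, or of low degree (Thoma \cite{Th}, Hartshorne and Polini \cite{HP}, Djaljapayan \cite{Dj}). Our first theorem says that, stably, projecting does no harm. The ground field $k$ is algebraically closed of characteristic zero throughout.

\begin{thm}\label{A}
Let $X\subseteq\PP^m$ be a curve, and let $Y\subseteq\PP^n$ be its image under a linear projection whose centre does not meet $X$. If $X$ is a stable set-theoretic complete intersection, then so is $Y$.
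\end{thm}

The map $X\to Y$ need not be injective, or even birational. From this we deduce the answer to the stable form of the classical question for curves of genus at most one, with arbitrary degree, embedding and singularities.

\begin{thm}\label{B}
Let $Y\subseteq\PP^n$ be a connected curve such that the geometric genera of its irreducible components add up to at most $1$. Then, for every sufficiently large $N$, the curve $Y\subseteq\PP^n\subseteq\PP^N$ is the zero set of $N-1$ forms. This holds in particular for all rational curves, hence for all projective monomial curves.
\end{thm}

For smooth curves whose degree is close to the minimal one, we can dispense with the additional variables and obtain the classical property.

\begin{thm}\label{C}
For every $c\geq 0$ there is an integer $n_0(c)$ such that, if $n\geq n_0(c)$, every smooth nondegenerate rational or elliptic curve of degree $\leq n+c$ in $\PP^n$ is a set-theoretic complete intersection in $\PP^n$.
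\end{thm}

Apart from the rational and elliptic normal curves, the curves of Theorem \ref{C} are not linearly normal, and so not arithmetically Cohen-Macaulay. We know of no published example, in characteristic zero, of a smooth rational set-theoretic complete intersection which is not linearly normal. On the other hand, we do not settle the classical question in $\PP^3$, nor its stable form for general curves of higher genus, and we give no estimate for $N$ or $n_0(c)$.

Here is the plan. Section 1 collects the results that we quote. In Section 2 we bring a system of $n+1$ equations on an $n$-dimensional weighted projective space to a normal form. Section 3 contains the proof of Theorem \ref{A}. The idea is to remove a variable $t$ by replacing it with two series of variables $u,ut,\ldots,ut^\rho$ and $v,vt,\ldots,vt^\rho$. The relations between these define a two-dimensional rational normal scroll, which is a set-theoretic complete intersection, so the number of equations stays right. By \cite[Theorem 2]{BV} this would fail with three series, and the role of Section 2 is to make two series sufficient. Theorems \ref{B} and \ref{C} are proved in Sections 4 and 5.

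Several ingredients are adapted from earlier work. Lemma \ref{EE} is the argument of \cite{EE}. The moves of Section 2 are a homogeneous version of the elementary operations on unimodular rows, see Bass \cite{Bs}. The identity \eqref{det} is a case of the method based on Cramer's rule which Barile \cite{Ba} and Barile and Terai \cite{BT} used for Stanley-Reisner ideals. The equation in Lemma \ref{unproj} imitates those of the rational normal curve in \cite{RV1}.

\section{Background material}

Graded rings are finitely generated $\mathbb N$-graded $k$-algebras whose part of degree zero is $k$, and homomorphisms preserve degrees. The variables of a polynomial ring may have arbitrary positive degrees. A {\em form} is a homogeneous polynomial, possibly zero, together with a positive degree. We write $\V(\cdot)$ for zero sets in $\Spec$ and $\V_+(\cdot)$ for zero sets in $\Proj$.

\begin{definition}
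A {\em curve ring} is a reduced graded ring $R$ of pure dimension $2$ which is finite over $k[R_1]$. It is {\em stable} if $R\cong T/\sqrt{(G_1,\ldots,G_{r-2})}$, where $T$ is a polynomial ring in $r$ variables and the $G_i$ are forms.
\end{definition}

Let $\p$ be the ideal of a closed point $p\in\Proj R$. Then $R/\p=k[z]$ for any $z\in R_1\setminus\p$. Hence $R$ is generated by $z$ and by homogeneous elements of $\p$.

\begin{lemma}\label{pres}
Let $R$ be a stable curve ring with homogeneous generators $y_1,\ldots,y_m$ of positive degrees, some of which may be zero. Then there are variables $\varepsilon_1,\ldots,\varepsilon_s$, called {\em auxiliary}, such that $\Spec R\times\{0\}\subseteq\Spec k[y,\varepsilon]$ is the zero set of $m+s-2$ forms.

In particular, a curve $Y\subseteq\PP^n$ is a stable set-theoretic complete intersection if and only if its homogeneous coordinate ring $k[Y]$ is stable. In that case $Y$ is a set-theoretic complete intersection in $\PP^N$ for all large $N$.
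\end{lemma}

\begin{proof}
Write $R=k[\varepsilon'_1,\ldots,\varepsilon'_s]/\sqrt{(G_1,\ldots,G_{s-2})}$. Choose forms with $y_i=h_i(\varepsilon')$ and $\varepsilon'_j=h'_j(y)$ in $R$. The kernel of $k[y,\varepsilon']\to R$ is the radical of the ideal generated by the $G_j$ and the $y_i-h_i(\varepsilon')$. Now take $\varepsilon_j=\varepsilon'_j-h'_j(y)$.

For the second part, substitute for $\varepsilon_j$ the $(\deg\varepsilon_j)$-th power of a variable of degree one. Each further variable of degree one costs one linear equation. The converse is clear.
\end{proof}

The next result is due to Verdi \cite{Ve2}. We need it with the equations of B\u adescu and Valla.

\begin{theorem}[\cite{RV1}; \cite{BV}, Section 4]\label{scroll}
Let $\rho\geq1$. The affine cone over the rational normal curve of degree $\rho$ is the zero set of the polynomials
$$F_i(u_0,\ldots,u_\rho)=\sum_{j=0}^i(-1)^j\binom ij u_{i+1}^{\,i-j}u_ju_i^{\,j},\qquad 1\leq i\leq\rho-1 .$$
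The set $\Sigma_\rho\subseteq\mathbb A^{2\rho+2}$ on which the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}u_0&\cdots&u_{\rho-1}&v_0&\cdots&v_{\rho-1}\\ u_1&\cdots&u_\rho&v_1&\cdots&v_\rho\end{pmatrix}
\end{equation}
has rank $\leq1$ is the zero set of the $2\rho-1$ polynomials $F_i(u_0,\ldots,u_\rho)$, $F_i(v_0,\ldots,v_\rho)$ and $\sum_{j=0}^\rho(-1)^j\binom\rho j u_{\rho-j}v_j$.
\end{theorem}

These polynomials are homogeneous for every grading with $\deg u_i=\lambda+iw$ and $\deg v_i=\mu+iw$.

\begin{theorem}[Gruson, Lazarsfeld and Peskine \cite{GLP}]\label{glp}
Let $C\subseteq\PP^n$ be a nondegenerate irreducible curve of degree $d$. Then $H^0(\OO_{\PP^n}(i))\to H^0(\OO_C(i))$ is surjective for $i\geq d+1-n$.
\end{theorem}

\section{A normal form for systems of equations}

In this section $S=k[z,x_1,\ldots,x_n]$ with $\deg z=1$, and $o\in\Proj S$ is the point $\V_+(x_1,\ldots,x_n)$. A {\em cone} is a closed subset of $\Proj S$ defined by forms in $k[x]$. Every cone contains $o$. Finite unions, intersections and irreducible components of cones are cones. A {\em ruling} is an irreducible cone of dimension one. Every point other than $o$ lies on exactly one ruling, and a ruling with $o$ removed is an affine line. Closed subsets carry the reduced structure.

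We fix a closed subset $Z\subseteq\Proj S$ containing $o$, with homogeneous ideal $I(Z)$.

\begin{lemma}\label{EE}
Let $V$ be a cone of dimension $\leq j$, with $j\geq1$. There are a form $a\in I(Z)$ and a cone $V'$ of dimension $\leq j-1$ such that $V\cap\V_+(a)=(V\cap Z)\cup V'$.
\end{lemma}

\begin{proof}
Let $V_1,\ldots,V_s$ be the components of $V$ not contained in $Z$. If there are none, take $a=0$ and $V'=\{o\}$. Otherwise write $V_i=\V_+(\q_iS)$ with $\q_i\subset k[x]$ prime. Let $Q_i$ be the ring obtained from $k[x]/\q_i$ by inverting its nonzero homogeneous elements. By division in $z$, the homogeneous ideals of $Q_i[z]$ are principal. So there are forms $a_i\in I(Z)$ and $c_i\in k[x]\setminus\q_i$ with $c_iI(Z)\subseteq(a_i)+\q_iS$. We may assume that $c_i\in\q_{i'}$ for all $i'\neq i$.

Let $a=\sum(c_ia_i)^{e_i}$, with exponents making the sum homogeneous. On $V_i$ this form vanishes exactly on $Z\cup\V_+(c_i)$. Take $V'=\bigcup(V_i\cap\V_+(c_i))$.
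\end{proof}

\begin{definition}
A {\em conical system} for $Z$ is a sequence of forms $a_1,\ldots,a_n$ such that, for each $j$, one has $\V_+(a_1,\ldots,a_j)=Z\cup V_j$ for some cone $V_j$ of dimension $\leq n-j$.

A {\em move} on a sequence of forms $(G_i)$ is either a permutation, or the replacement of one $G_i$ by a form $G_i^e+\sum_{i'\neq i}h_{i'}G_{i'}$ of degree $e\deg G_i$, where $e\geq1$.
\end{definition}

Conical systems exist by Lemma \ref{EE}, and their zero set is $Z$. Moves do not change the zero set of a sequence.

\begin{lemma}\label{short}
Let $V$ be a cone of dimension $\leq j$, and let $G_0,\ldots,G_j\in I(Z)$ be forms whose zero set on $V$ is $V\cap Z$. After finitely many moves, $j$ of these forms have zero set $V\cap Z$ on $V$.
\end{lemma}

\begin{proof}
We use induction on $j$. There is nothing to prove if $V\subseteq Z$, and this covers $j=0$. So let $j\geq1$, and discard the components of $V$ contained in $Z$. Take $a$ and $V'$ from Lemma \ref{EE}. After passing to powers, $a$ and all the $G_i$ have the same degree $D$, and the $D$-th Veronese subrings of $S$ and $k[x]$ are generated by $S_D$ and $k[x]_D$.

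\medskip

{\em Step $1$. General position.} For $1\leq i\leq j$ replace $G_i$ by $G_i^2+h_iG_0$, with $h_i\in S_D$ general. Let $F$ be the zero scheme of the new $G_1,\ldots,G_j$ on $V\setminus Z$. It lies in $V\setminus\V_+(G_0)$. Since $S_D$ is very ample, a given subscheme of length $1$ or $2$ of $V\setminus\V_+(G_0)$ lies in $F$ under $j$, respectively $2j$, independent affine linear conditions on $(h_i)$.

Let $B$ be the union of $V\cap\V_+(a)$, the singular locus of $V$, and the components of $V$ of dimension $<j$. Then $\dim B<j$. The tangent directions at points of $V\setminus B$ form a family of dimension $\leq 2j-1$. The pairs of points on a common ruling of $V$ form a family of dimension $\leq j+1$. Therefore $F$ misses $B$ and is finite and reduced, and if $j\geq2$ its points lie on distinct rulings.

We also need the following fact, which holds whenever $F$ is finite, reduced or not. Put $J=I(V)+(G_1,\ldots,G_j)$.
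\begin{quote}
$(*)$ There is an $M\geq1$ such that every form in $I(Z)^M$ which vanishes on the scheme $F$ belongs to $J$.
\end{quote}
Indeed, the primary components of $J$ at the points of $F$ intersect in the saturated ideal of $F$. All other associated primes of $J$ contain $I(Z)$.

\medskip

{\em Step $2$. The case $j\geq2$.} For $e\gg0$, a form of $k[x]$ of degree $(e-M)D$ can be given arbitrary values at finitely many points lying on distinct rulings and different from $o$. So there is such a form $h$ with $G_0^e=a^Mh$ on $F$, and which does not vanish identically on any $j$-dimensional component of $V$. By $(*)$ we have $G_0^e-a^Mh\in J$. Thus one move replaces $G_0$ by a form congruent to $a^Mh$ modulo $I(V)$. Its zero set on $V$ is $(V\cap Z)\cup V''$, where
$$V''=V'\cup(V\cap\V_+(h))$$
is a cone of dimension $\leq j-1$. We conclude by applying the inductive hypothesis to $V''$ and $G_1,\ldots,G_j$.

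\medskip

{\em Step $3$. The case $j=1$.} Here $V'=\{o\}$, so $a$ has no zeros on $V\setminus Z$. Choose $\xi\in k[x]_D$ without zeros on $V\setminus\{o\}$. Then $V\setminus\{o\}=V\setminus\V_+(\xi)$ is a disjoint union of affine lines $L_i$, and every regular function on it has the form $h/\xi^r$ with $h\in S_{rD}$.

Suppose that the degrees of $G_0$ and $G_1$ are multiples of $D$, and that the zero scheme $F$ of $G_1$ on $V\setminus Z$ is finite. Let $n_i$ be the length of $F\cap L_i$. Take $M$ from $(*)$, take $e\gg0$, and put $r=(e\deg G_0-MD)/D$. The function $G_0^e/(a^M\xi^r)$ is a unit on $F$. If $n_i>0$, represent it on $F\cap L_i$ by a polynomial $q_i\neq0$ on $L_i$ of degree $<n_i$. If $n_i=0$, put $q_i=1$.

The degrees of the $q_i$ are bounded independently of $e$. Hence for $e$ large the function $(q_i)_i$ equals $h/\xi^r$ with $h\in S_{rD}$. By $(*)$, one move replaces $G_0$ by a form congruent to $a^Mh$ modulo $I(V)$. The zero scheme of this form on $L_i\setminus Z$ has length $\leq\max(n_i-1,0)$. Now exchange the two forms and repeat. After finitely many rounds one of them has no zeros on $V\setminus Z$.
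\end{proof}

\begin{prop}\label{normal}
Let $G_0,\ldots,G_n$ be forms with $\V_+(G_0,\ldots,G_n)=Z$, and let $a_1,\ldots,a_n$ be a conical system for $Z$. Then finitely many moves take $(G_0,\ldots,G_n)$ to $(a_1^{e_1},\ldots,a_n^{e_n},0)$, for some $e_i\geq1$.
\end{prop}

\begin{proof}
Suppose that a member $G$ of the sequence can be omitted without changing the zero set. Then it can be replaced by a power of any form $a\in I(Z)$. Indeed, suitable powers $G^{e'}$ and $a^e$ have the same degree and lie in the ideal of the other members, so passing from $G$ to $G^{e'}+(a^e-G^{e'})$ is a move.

Assume that the first $j$ members are powers of $a_1,\ldots,a_j$, where $0\leq j\leq n$. Apply Lemma \ref{short} to the cone $V_j$ (with $V_0=\Proj S$) and to the other $n+1-j$ members. Afterwards one of these can be omitted. Replace it by a power of $a_{j+1}$ if $j<n$, and by $0$ if $j=n$.
\end{proof}

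\section{Finite images of set-theoretic complete intersections}

The following construction is the main tool of the paper.

\begin{prop}\label{key}
Let $A=k[z,x_1,\ldots,x_m]$ with $\deg z=1$, and let $t,u,v$ be variables of degrees $w,\lambda,\mu$. Let $X\subseteq\Spec A[t,u,v]$ be the zero set of $m+2$ forms, and let $Z\subseteq\Proj A[t]$ be the closed set given by $X\cap\V(u,v)$. Assume that $Z$ contains $o=\V_+(x,t)$. Assume also that there are forms $a_1,\ldots,a_m\in A$ and $g_0\in A[t]$, with $g_0$ monic in $t$, which in some order are a conical system for $Z$. Then:
\begin{enumerate}
\item[\em i)] The set $X\cup\V(a_1,\ldots,a_m,u,v)$ is the zero set of $m+2$ forms.
\item[\em ii)] For some $\rho\geq1$, the image of $X$ under the $A$-morphism
$$\psi\colon\Spec A[t,u,v]\to\Spec A[u_0,\ldots,u_\rho,v_0,\ldots,v_\rho],\qquad u_i=ut^i,\quad v_i=vt^i,$$
is the zero set of $m+2\rho+1$ forms. This is two less than the number of variables. Here $\deg u_i=\lambda+iw$ and $\deg v_i=\mu+iw$.
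\end{enumerate}
\end{prop}

\begin{proof}
{\em Step $1$. Preparation of the equations.} Reduce the $m+2$ equations of $X$ modulo $(u,v)$. Since $\Proj A[t]$ has dimension $m+1$, Proposition \ref{normal} applies to the reductions. Carry out the same moves on the equations themselves. We obtain $X=\V(f,g,f_1,\ldots,f_m)$, with
$$f\equiv0,\qquad g\equiv g_0^{e_0},\qquad f_j\equiv a_j^{e_j}\pmod{(u,v)} .$$
By homogeneity, $g$ is monic in $t$, of some degree $K\geq1$.

\medskip

{\em Step $2$. Proof of} i). Put $l=\deg f$. Let $r$ be a large integer and let $\sigma=r\deg g+\lambda+\mu$; we take $\sigma>4l$. Since $f\in(u,v)$, we can write $f^{2l}=\alpha_0u^l+\beta_0v^l$ with $\alpha_0,\beta_0$ homogeneous. Put
$$\alpha=f^{\sigma-2l}\alpha_0,\qquad\beta=f^{\sigma-2l}\beta_0,\qquad P=(g^ru)^l-\beta,\qquad Q=(g^rv)^l+\alpha .$$
We have $\deg\beta=l(\sigma-\mu)=l(r\deg g+\lambda)$, so $P$ is a form. Similarly $Q$ is a form. Moreover
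\begin{equation}\label{det}
u^lQ-v^lP=\alpha u^l+\beta v^l=f^\sigma .
\end{equation}
Thus $P=Q=0$ implies $f=0$, hence $\alpha=\beta=0$, hence $gu=gv=0$. Conversely, $P$ and $Q$ vanish on $\V(f,g)$ and on $\V(u,v)$. Therefore
\begin{equation}\label{union}
\V(P,Q,f_1,\ldots,f_m)=X\cup\V(a_1,\ldots,a_m,u,v).
\end{equation}

\medskip

{\em Step $3$. Proof of} ii). Put $\rho=rK$. Call an element of $A[t,u,v]$ {\em small} if it is an $A$-linear combination of monomials $t^iu^bv^c$ with $i<\rho(b+c)$. We claim that, for $r$ large, the forms
$$P-(ut^\rho)^l,\qquad Q-(vt^\rho)^l,\qquad f_j-a_j^{e_j}$$
are small. The last ones lie in $(u,v)$ and do not depend on $r$, so they are small for $r$ large. The differences $(g^ru)^l-(ut^\rho)^l$ and $(g^rv)^l-(vt^\rho)^l$ are small because $g$ is monic. Finally, the monomials of $\alpha$ and $\beta$ satisfy $i\leq l\sigma$ and $b+c\geq\sigma-2l>\sigma/2$, so they are small once $\rho\geq2l$. This proves the claim.

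Let $\mathfrak e$ be the ideal generated by the $u_i$ and $v_i$ with $i<\rho$. If $i<\rho(b+c)$, then $i$ is a sum of $b+c$ integers between $0$ and $\rho$, not all equal to $\rho$. So every small form is the pull-back under $\psi$ of a form in $\mathfrak e$. Hence $P,Q,f_j$ are the pull-backs of forms $P',Q',f'_j$ with
$$P'\equiv u_\rho^l,\qquad Q'\equiv v_\rho^l,\qquad f'_j\equiv a_j^{e_j}\pmod{\mathfrak e}.$$
Let $X'$ be the zero set of these $m+2$ forms in $\Spec A\times\Sigma_\rho$. By Theorem \ref{scroll}, $X'$ is the zero set of $m+2\rho+1$ forms. It remains to check that $X'=\psi(X)$.

Outside $\V(\mathfrak e)$ the first row of \eqref{matrix} is nonzero, and on $\Sigma_\rho$ the second row is a multiple of it. So the points of $\Spec A\times\Sigma_\rho$ outside $\V(\mathfrak e)$ are exactly the images under $\psi$ of the points with $(u,v)\neq(0,0)$. By \eqref{union} we get
$$X'\setminus\V(\mathfrak e)=\psi(X\setminus\V(u,v)).$$
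The congruences above show that $X'\cap\V(\mathfrak e)=\V(a_1,\ldots,a_m)\times\{0\}$. This set equals $\psi(X\cap\V(u,v))$, because $X\cap\V(u,v)$ is defined in $\Spec A[t]$ by $a_1,\ldots,a_m$ and the monic polynomial $g_0$.
\end{proof}

\begin{corollary}\label{two}
Let $R\subseteq R[t]$ be a finite extension of curve rings, with $t$ homogeneous of degree $w>0$, and assume that $R[t]$ is stable. Let $\p\subset R$ be the ideal of a closed point $p\in\Proj R$. Then $R$ is stable in each of the following cases.
\begin{enumerate}
\item[\em i)] $R[t]=(R[T]/(T^D+b_1T^{D-1}+\cdots+b_D))_{\rm red}$, with $b_i\in\p$ homogeneous of degree $iw$.
\item[\em ii)] The module $R[t]/R$ is annihilated by a power of $\p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose generators $z,x_1,\ldots,x_m$ of $R$ with $z\in R_1$ and $x_i\in\p$. In each case we shall choose homogeneous $u,v\in R$ which annihilate $R[t]/R$. Apply Lemma \ref{pres} to the generators $z,x,t,u,v$ of $R[t]$, and count the auxiliary variables among the $x_i$. Then $X=\Spec R[t]$ is the zero set of $m+2$ forms in $\Spec A[t,u,v]$, where $A=k[z,x]$. The coordinate ring of $\psi(X)$ is $R[ut^i,vt^i]=R$. So, by Proposition \ref{key}, ii), it is enough to produce the conical system.

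i) Take $u=v=0$, with arbitrary positive degrees, and include $b_1,\ldots,b_D$ among the generators as $x_1,\ldots,x_D$. Put $g_0=t^D+x_1t^{D-1}+\cdots+x_D$. Let $a_1,\ldots,a_m$ be a conical system for $\Proj R\subseteq\Proj A$, with cones $V_j$. Then $Z=\V_+(g_0,a_1,\ldots,a_m)$ contains $o$. Since $g_0$ does not involve $z$, the set $\V_+(g_0)$ is a cone, and it is finite over $\Proj A$. The preimage of $V_j$ in it is a cone of dimension $\leq m-j$. Hence $g_0,a_1,\ldots,a_m$ is a conical system for $Z$.

ii) Choose a homogeneous nonzerodivisor $u\in\p$, and a homogeneous $v\in\p$ which does not vanish at the other zeros of $u$ on $\Proj R$. After passing to powers, they annihilate $R[t]/R$. Now $Z$ is the fibre of $\Proj R[t]$ over $p$. It consists of finitely many points $x=0$, $t=c_\nu z^w$, with $c_\nu\in k$. We may have replaced $t$ by $t-c_1z^w$ from the start, so that $o\in Z$. Then $x_1,\ldots,x_m$ and $g_0=\prod_\nu(t-c_\nu z^w)$ are a conical system for $Z$.
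\end{proof}

By Lemma \ref{pres}, Theorem \ref{A} is the case $R=k[Y]$, $R'=k[X]$ of the next result.

\begin{theorem}\label{descent}
Let $R\subseteq R'$ be a finite extension of curve rings. If $R'$ is stable, then $R$ is stable.
\end{theorem}

\begin{proof}
Every graded ring between $R$ and $R'$ is a curve ring. Nonzerodivisors of $R$ are nonzerodivisors of $R'$, since both rings are reduced of pure dimension $2$.

\medskip

{\em Step $1$. There is $t\in R'$ as in Corollary $\ref{two}$,} i), {\em such that $R'/R[t]$ has dimension $\leq1$.}

Fix a point $p$ with ideal $\p$, and a nonzerodivisor $z\in R_1$. Invert all homogeneous nonzerodivisors of $R$. Then $R$ and $R'$ become $E[z,z^{-1}]$ and $E'[z,z^{-1}]$, where $E=\prod E_i$ is a product of fields and $E'=\prod E'_i$, with $E'_i$ a nonzero finite reduced $E_i$-algebra. In characteristic zero each $E'_i$ has a primitive element. Raise their minimal polynomials to powers of a common degree $D$. We get $\theta\in E'$ and a monic $h\in E[T]$ of degree $D$ with $E'=E[\theta]=(E[T]/(h))_{\rm red}$.

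Choose a homogeneous nonzerodivisor $c\in\p$ such that $t=c\theta$ lies in $R'$ and the non-leading coefficients of $g(T)=c^Dh(T/c)$ lie in $\p$. The kernel of $R[T]/(g)\to R[t]$ becomes nilpotent after our localization. As $R[T]/(g)$ is a free $R$-module, the kernel is itself nilpotent. The module $R'/R[t]$ vanishes after the localization, so it has dimension $\leq1$.

\medskip

{\em Step $2$. The ring $R[t]$ is stable.}

Put $R^0=R[t]$. If $R^i\neq R'$, choose a homogeneous $t_i\in R'\setminus R^i$ whose class in $R'/R^i$ has prime annihilator in $R^i$. This prime has dimension $\leq1$, so it contains the ideal $\p_i$ of a closed point of $\Proj R^i$. Put $R^{i+1}=R^i[t_i]$. Since $\p_it_i\subseteq R^i$ and $t_i$ is integral, a power of $\p_i$ annihilates $R^{i+1}/R^i$. The chain $R^0\subset R^1\subset\cdots$ reaches $R'$, because $R'$ is a Noetherian $R$-module. By Corollary \ref{two}, ii) and descending induction, all the $R^i$ are stable.

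\medskip

Now $R$ is stable by Corollary \ref{two}, i).
\end{proof}

\section{Curves that are stable set-theoretic complete intersections}

To use Theorem \ref{descent} we need curves to start from. The next lemma provides them, and it will be used again in Section 5.

\begin{lemma}\label{unproj}
Let $C\subseteq\PP^n$ be a smooth irreducible nondegenerate curve of degree $e$, and let $p\in C$ satisfy $\OO_C(1)\cong\OO_C(ep)$. Assume that the projection from $p$ maps $C$ isomorphically onto $C'\subseteq\PP^{n-1}$. Let $a\geq1$ be such that $H^0(\OO_{\PP^{n-1}}(i))\to H^0(\OO_{C'}(i))$ is surjective for all $i\geq a$. Then $C$ is cut out set-theoretically, on the cone over $C'$ with vertex $p$, by one form of degree $ae$.
\end{lemma}

\begin{proof}
Let $\Gamma=\bigoplus_{i\geq0}H^0(\OO_C(ip))$, and let $\ell\in\Gamma_1$ be the section with divisor $p$. We can choose coordinates $x_0,\ldots,x_{n-1},y$ which restrict on $C$ to $\ell\varphi_0,\ldots,\ell\varphi_{n-1},\varphi$. Here the $\varphi_i\in\Gamma_{e-1}$ give the embedding $C'$, and $\varphi\in\Gamma_e$ does not vanish at $p$.

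Put $\kappa=a(e-1)$. For $0\leq j\leq\kappa$, the element $\ell^{\kappa-j}\varphi^j$ has degree $(a+j)(e-1)$. So it equals $c_j(\varphi_0,\ldots,\varphi_{n-1})$ for a form $c_j$ of degree $a+j$. The form
$$H=\sum_{j=0}^\kappa(-1)^j\binom\kappa j c_j(x)\,y^{\kappa-j}$$
has degree $a+\kappa=ae$.

Every point $x$ of the affine cone over $C'$ is $(\varphi_0(s),\ldots,\varphi_{n-1}(s))$ for some $s\in\Spec\Gamma$, and then $H(x,y)=(\ell(s)y-\varphi(s))^\kappa$. If $\ell(s)\neq0$, this vanishes only for $y=\varphi(s)/\ell(s)$, and these solutions give exactly the points of $C\setminus\{p\}$. If $\ell(s)=0$, it vanishes only if $\varphi(s)=0$. Then $s$ is the vertex of $\Spec\Gamma$, so $x=0$, and we get the point $p$.
\end{proof}

\begin{corollary}\label{normalcurves}
Rational normal curves and elliptic normal curves are set-theoretic complete intersections.
\end{corollary}

\begin{proof}
These curves are projectively normal. On a curve of genus $\leq1$, every line bundle of degree $e>0$ has the form $\OO(ep)$. So Lemma \ref{unproj} applies with $a=1$, and we use induction starting from the line or the plane cubic.
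\end{proof}

\begin{lemma}\label{attach}
Let $R$ be a stable curve ring, and let $R''$ be the coordinate ring of a rational normal curve of degree $e\geq1$. Let $R\to k[z]$ and $R''\to k[z]$ be surjections given by closed points. Then $R\times_{k[z]}R''$ is stable.
\end{lemma}

\begin{proof}
Let $p\in\Proj R$ be the given point, with ideal $\p$. Choose homogeneous $u,v\in\p$ whose only common zero is $p$, and put $t=0$, of degree one. As in the proof of Corollary \ref{two}, $X=\Spec R$ is the zero set of $m+2$ forms in $\Spec k[z,x,t,u,v]$, with $x_1,\ldots,x_m\in\p$. Here $Z=\{o\}$, with conical system $x_1,\ldots,x_m,t$. By Proposition \ref{key}, i), the union of $X$ and the $(z,t)$-plane is the zero set of $m+2$ forms.

Add variables $s_1,\ldots,s_{e-1}$ of degree one and the $e-1$ equations $F_i(z,s_1,\ldots,s_{e-1},t)$ of Theorem \ref{scroll}. Over $X$, where $t=0$, they force all $s_i=0$. Over the plane they define $\Spec R''$. The two pieces lie in coordinate subspaces which meet in the $z$-axis, and both contain this axis. So the coordinate ring of their union is $R\times_{k[z]}R''$.
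\end{proof}

\begin{proof}[Proof of Theorem $\ref{B}$]
Number the components $Y_1,\ldots,Y_r$ so that, for $i>1$, the curve $Y_i$ is rational and meets $Y_1\cup\cdots\cup Y_{i-1}$. Let $\Gamma^i$ be the section ring of the pull-back of $\OO(1)$ to the normalization of $Y_i$. It is the coordinate ring of a rational or elliptic normal curve, since a component of geometric genus one has degree $\geq3$.

We construct stable curve rings $R^i$ which contain $k[Y_1\cup\cdots\cup Y_i]$ and are finite over it. By Corollary \ref{normalcurves} we can take $R^1=\Gamma^1$. For $i>1$, choose a point $q\in Y_i\cap(Y_1\cup\cdots\cup Y_{i-1})$, and points of $\Proj R^{i-1}$ and $\Proj\Gamma^i$ above it. They give surjections of both rings onto the coordinate ring $k[z]$ of $q$. The ring $R^i=R^{i-1}\times_{k[z]}\Gamma^i$ is stable by Lemma \ref{attach}, and the natural map $k[Y_1\cup\cdots\cup Y_i]\to R^i$ is injective and finite.

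Theorem \ref{descent}, applied to $k[Y]\subseteq R^r$, shows that $k[Y]$ is stable. We conclude by Lemma \ref{pres}.
\end{proof}

\begin{examples}
1. Let $\varphi_0,\ldots,\varphi_n\in k[s,t]$ be forms of the same degree, not all proportional. By Theorem \ref{B}, $k[\varphi_0,\ldots,\varphi_n]$ is the reduced ring of a standard graded complete intersection. This includes Macaulay's ring $k[s^4,s^3t,st^3,t^4]$.

2. Theorem \ref{A} also gives examples of arbitrarily large genus. Let $X\subset\PP^m$ be a smooth complete intersection curve, with $m\geq4$. Then every isomorphic projection of $X$ to $\PP^3$ is a stable set-theoretic complete intersection.
\end{examples}

\section{The arithmetic rank of rational and elliptic curves of small degree}

To prove Theorem \ref{C} we shall substitute the forms of Lemma \ref{unproj} for the auxiliary variables. First we must make the degrees agree.

\begin{lemma}\label{weights}
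Let $Y\subseteq\PP^n$ be a stable set-theoretic complete intersection, and let $a,d_0\geq1$. In Lemma \ref{pres}, applied to $k[Y]$ and the coordinates of $\PP^n$, the auxiliary variables can be chosen of degrees $a_1e_1,\ldots,a_se_s$, where all $a_i\geq a$ and the $e_i$ are pairwise distinct integers $>d_0$.
\end{lemma}

\begin{proof}
Let $t$ be an auxiliary variable of degree $w$, and let $A$ be the polynomial ring in all the other variables. After a linear change of coordinates of $\PP^n$, the point $o$ lies on $Y\subseteq\Proj A$. Add variables $u,v$ of arbitrary degrees $\lambda,\mu$, together with the equations $u=v=0$. If $b_1,\ldots,b_m$ is a conical system for $Y$ in $\Proj A$, then $t,b_1,\ldots,b_m$ is one for $Y$ in $\Proj A[t]$. So Proposition \ref{key}, ii) replaces $t$ by auxiliary variables of degrees
$$\lambda+iw\quad\text{and}\quad\mu+iw,\qquad0\leq i\leq\rho,$$
and leaves the other variables unchanged.

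We make three rounds. In each round we apply this operation once to every auxiliary variable present at its beginning. In the first round take $\lambda=\mu=a$, so that all degrees become $\geq a$. In the second take $\lambda=\mu=2w$, so that every degree has the form $qb$ with $q\geq2$ and $b\geq a$. In the third, for a variable of degree $qb$, take $\lambda=Mqb$ and $\mu=(Mq+1)b$. The new degrees are $b$ times the numbers
$$(M+i)q\quad\text{and}\quad(M+i)q+1,\qquad 0\leq i\leq\rho .$$
These numbers are pairwise distinct because $q\geq2$. For $M$ large they exceed $d_0$ and all the numbers produced earlier in this round.
\end{proof}

For a smooth nondegenerate curve $C\subseteq\PP^n$ of degree $d$ and genus $\gamma\leq1$, put
$$\delta(C)=h^0(\OO_C(1))-(n+1)=d-\gamma-n .$$

\begin{lemma}\label{inner}
Let $C$ be such a curve, let $\delta=\delta(C)$, and assume that $d\geq3\delta+4$. There is a point $p\in C$ with $\OO_C(1)\cong\OO_C(dp)$ such that the projection from $p$ maps $C$ isomorphically onto a curve $C'\subseteq\PP^{n-1}$. Moreover $\delta(C')=\delta$.
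\end{lemma}

\begin{proof}
Put $L=\OO_C(1)$. Let $\Lambda\subseteq H^0(L)^*$ be the annihilator of the linear forms, so that $\dim\Lambda=\delta$. For an effective divisor $D$, let $\langle D\rangle\subseteq H^0(L)^*$ be the annihilator of $H^0(L(-D))$. Divisors of degree $\leq d-1$ impose independent conditions on $H^0(L)$. Such a divisor imposes independent conditions on the linear forms if and only if $\Lambda\cap\langle D\rangle=0$. This holds for $\deg D\leq2$, because $C$ is embedded. By counting dimensions we also have
$$\langle D\rangle\cap\langle E\rangle=\langle\min(D,E)\rangle\qquad\text{if }\deg(D+E)\leq d-1 .$$

Call a divisor $D$ of degree $3$ {\em bad} if $\Lambda\cap\langle D\rangle\neq0$. Suppose that there are bad divisors $D_1,\ldots,D_{\delta+1}$, each containing a point which is not in the preceding ones. Choose $0\neq\eta_i\in\Lambda\cap\langle D_i\rangle$. The divisor $\min(D_i,D_1+\cdots+D_{i-1})$ has degree $\leq2$, so $\eta_i\notin\langle D_1+\cdots+D_{i-1}\rangle$. Hence the $\eta_i$ are linearly independent, which contradicts $\dim\Lambda=\delta$. Therefore at most $3\delta$ points of $C$ lie in bad divisors.

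The condition $L\cong\OO_C(dp)$ holds for every $p$ if $\gamma=0$, and for $d^2>3\delta$ points if $\gamma=1$. Choose such a point which lies in no bad divisor. Then $p+D$ imposes independent conditions on the linear forms for every $D$ of degree $2$. So the projection from $p$ is an embedding, and its image has degree $d-1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{C}$]
The curves in question have $\gamma\leq1$ and $0\leq\delta\leq c$, so we may fix $\gamma$ and $\delta$. Put
$$d_0=3\delta+3,\qquad r=d_0-\gamma-\delta,\qquad a=\delta+2 .$$

{\em Step $1$. There is a number $d_1\geq d_0$, depending only on $\gamma$ and $\delta$, such that Lemma $\ref{weights}$ holds with all $e_i\leq d_1$ for every smooth irreducible curve of genus $\gamma$ and degree $d_0$ in $\PP^r$.}

These curves are parametrized by an open subscheme $\mathcal H$ of a Hilbert scheme, of finite type over $\mathbb Q$. A {\em type} $\tau$ is a list of pairs $(a_i,e_i)$, $1\leq i\leq s$, as in Lemma \ref{weights}, together with a list of degrees for $r+s-1$ forms. The systems of forms of type $\tau$ are parametrized by an affine space $\mathbb A_\tau$.

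Consider the points of $\mathcal H\times\mathbb A_\tau$ at which the zero set of the system is the affine cone over the curve, with all auxiliary coordinates zero. By Chevalley's theorem they form a constructible set, and its image $\mathcal H_\tau\subseteq\mathcal H$ is constructible. A point of $\mathcal H$ lies in $\mathcal H_\tau$ if and only if its curve has equations of type $\tau$ over one, equivalently every, algebraically closed extension of the residue field. Theorem \ref{B} and Lemma \ref{weights} hold over all these fields. So the $\mathcal H_\tau$ cover all the points of the Noetherian scheme $\mathcal H$, closed or not. Hence finitely many of them cover $\mathcal H$, and Step 1 follows.

\medskip

{\em Step $2$. If $C\subseteq\PP^n$ has invariants $\gamma,\delta$ and degree $d\geq d_1$, then $\ara(C)=n-1$.}

Repeated use of Lemma \ref{inner} gives curves $C=C_d,C_{d-1},\ldots,C_{d_0}$, where $C_e\subseteq\PP^{e-\gamma-\delta}$ has degree $e$, and each is an isomorphic projection of the preceding one from one of its points. By Theorem \ref{glp}, the hypothesis of Lemma \ref{unproj} holds at each stage for every integer $\geq a$. So, for $d_0<e\leq d$, the curve $C_e$ is cut out on the cone over $C_{e-1}$ by a form $H_e$, whose degree can be any multiple $a'e$ with $a'\geq a$. Let $x=(x_0,\ldots,x_r)$ be the coordinates of $\PP^r$, regarded as linear forms on $\PP^n$, and denote affine cones by a hat. Then
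\begin{equation}\label{tower}
\widehat C=\{\,x\in\widehat C_{d_0},\ \ H_e=0\ \text{ for } d_0<e\leq d\,\}.
\end{equation}

By Step 1, $\widehat C_{d_0}\times\{0\}$ is the zero set of $r+s-1$ forms $G_j(x,\varepsilon_1,\ldots,\varepsilon_s)$, where $\deg\varepsilon_i=a_ie_i$, $a_i\geq a$, and the $e_i$ are distinct integers with $d_0<e_i\leq d$. Choose $H_{e_i}$ of degree $a_ie_i$. Then the polynomials
$$G_j(x,H_{e_1},\ldots,H_{e_s}),\qquad1\leq j\leq r+s-1,$$
are forms on $\PP^n$. They vanish together exactly where $x\in\widehat C_{d_0}$ and $H_{e_1}=\cdots=H_{e_s}=0$. Add to them the $d-d_0-s$ remaining forms $H_e$. By \eqref{tower}, we have cut out $C$ with
$$(r+s-1)+(d-d_0-s)=n-1$$
forms. Since $d\geq n$, the theorem holds with $n_0(c)$ equal to the largest of the finitely many numbers $d_1$.
\end{proof}

\begin{example}
Fix $c\geq1$, and delete any $c$ of the monomials $s^{d-i}t^i$, $2\leq i\leq d-2$, from the parametrization of the rational normal curve of degree $d$. The result is a smooth monomial curve in $\PP^{d-c}$ which is not arithmetically Cohen-Macaulay; for $d=4$ and $c=1$ it is Macaulay's quartic. By Theorem \ref{C}, all these curves are set-theoretic complete intersections in $\PP^{d-c}$ as soon as $d\geq n_0(c)+c$.
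\end{example}

\end{document}
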